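\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\CH}{\mathrm{CH}}

\begin{document}

\title{On the growth of geometric lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a finite geometric lattice of rank $r$, and let $W_k$ be the number of
its elements of rank $k$. We prove that
\[
1\le k\le j\le r-k\quad\Longrightarrow\quad
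\frac{W_k-\binom rk}{\binom{r-2}{k-1}}\;\le\;\frac{W_j-\binom rj}{\binom{r-2}{j-1}} .
\]
The case $k=1$ is the theorem of Dowling and Wilson on the slimmest geometric
lattices, and the case $j=r-k$ is their top-heavy conjecture, proved by Braden,
Huh, Matherne, Proudfoot and Wang. The inequalities are best possible. Together with the trivial
bounds they imply every linear inequality between two Whitney numbers. All cases
of equality are determined. For $j=r-k$ the answer is the vanishing of certain
Kazhdan--Lusztig coefficients.

We also obtain a normalized matching property for arbitrary families of flats, and
we find all linear inequalities for the rank numbers of pure locally geometric posets.

The method is to embed the flats in intersection cohomology and to break the
Lefschetz operator into summands of square zero.
\end{abstract}

\section{Introduction}

Let $L$ be a finite geometric lattice of rank $r$, that is, the lattice of flats of
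a simple matroid. Write $L_k$ for the set of its elements of rank $k$, and let
\[
W_k=W_k(L):=|L_k|
\]
be the $k$-th Whitney number of the second kind. If $L$ comes from a set of points
in a projective space, then $W_1,W_2,W_3,\dots$ count the points, the lines they
span, the planes they span, and so on. Our matroid terminology is that of \cite{Ox}.
The Boolean lattice of rank $r$ is denoted $B_r$.

The problem studied here is how small $W_j$ can be when $r$ and $W_k$ are given.
Dowling and Wilson \cite{DW1} solved it for $k=1$. Among lattices with $n$ atoms, all
Whitney numbers are minimized by the product $S(r,n)$ of $B_{r-2}$ and a line with
$n-r+2$ points, for which
\[
W_k(S(r,n))=\binom rk+(n-r)\binom{r-2}{k-1}.
\]
For general $k$, the top-heavy conjecture \cite{DW2} predicted that $W_k\le W_j$
whenever $k\le j\le r-k$. This was proved by Huh and Wang \cite{HW} for realizable
matroids, and by Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} in general.
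As far as we know, no better constant has been obtained for any $k\ge2$, and the
cases of equality have not been determined. We have not seen the answers
conjectured in print. Our main result gives the optimal bound.

\begin{thmA}
Let $L$ be a geometric lattice of rank $r$. Then
\[
1\le k\le j\le r-k\quad\Longrightarrow\quad
\frac{W_k-\binom rk}{\binom{r-2}{k-1}}\;\le\;\frac{W_j-\binom rj}{\binom{r-2}{j-1}} .
\]
In particular, in this range $W_k(L)\ge W_k(S(r,n))$ implies $W_j(L)\ge W_j(S(r,n))$.
\end{thmA}

Both of the earlier theorems are special cases, although our proof depends on the
Hodge theory of \cite{BHMPW}. The first new case compares lines with planes. For
$r\ge5$ the inequality $W_3\ge W_2$ is replaced by
\[
W_3-\binom r3\;\ge\;\frac{r-3}{2}\left(W_2-\binom r2\right).
\]
The second sentence of Theorem A is modelled on Bj\"orner's comparison theorem for
simplicial polytopes \cite{Bj}.

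There is also a local statement, in which any family of flats is shown to grow at
least as fast as a full level of $B_r$. For $X\subseteq L_k$, let $\nabla_jX$ be the
set of elements of rank $j$ that lie above some member of $X$.

\begin{thmB}
Let $L$ be a geometric lattice of rank $r$, and let $0\le k\le j\le r-k$. For every
$X\subseteq L_k$,
\[
\frac{|X|}{\binom rk}\;\le\;\frac{|\nabla_jX|}{\binom rj}.
\]
\end{thmB}

By Hall's theorem, each flat of rank $k$ can therefore be given
$\lfloor\binom rj/\binom rk\rfloor$ flats of rank $j$ above it, with no flat used
twice. In \cite{BHMPW} each flat is given one. The binomial coefficients cannot be
replaced by the Whitney numbers of $L$ at all pairs of ranks, since geometric lattices
need not have the Sperner property \cite{DG}. A similar normalization occurs in the
lower bound theorem of Juhnke-Kubitzke and Murai for balanced polytopes \cite{JM}.

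\medskip

Equality in Theorem A has a different meaning for $j<r-k$ and for $j=r-k$. For
$F\in L$, let $P_F(t)$ be the Kazhdan--Lusztig polynomial \cite{EPW} of the interval
$[F,\hat1]$.

\begin{thmC}
Let $L$ be a geometric lattice of rank $r$, and let $1\le k<r/2$.
\begin{itemize}
\item[(a)] Suppose that $k<j<r-k$. Equality holds in Theorem A if and only if $L$ is
the product of $B_{r-3}$ and a modular geometric lattice of rank $3$.
\item[(b)] We have $W_k=W_{r-k}$ if and only if the coefficient of $t^{k-\rk F}$ in
$P_F(t)$ vanishes for every $F\in L$ with $\rk F<k$.
\end{itemize}
\end{thmC}

For $k=1$, part (a) is due to Dowling and Wilson \cite{DW1}, and it starts our
induction. Part (b) then says that $P_{\hat0}$ has no linear term, which is
equivalent to modularity \cite{Gr,EPW}. In general, part (b) is a matroid counterpart
of \cite[Theorem C]{BE}, but it concerns a single pair of ranks.

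The next theorem says that nothing can be added to Theorem A by way of linear
inequalities between two Whitney numbers.

\begin{thmD}
Let $1\le k<j\le r-1$. As $L$ ranges over the geometric lattices of rank $r$, the
closed convex hull of the points $\bigl(W_k-\binom rk,\,W_j-\binom rj\bigr)$ is
\[
\Bigl\{(x,y)\;\Big|\;x\ge0,\ \tbinom{r-2}{k-1}\,y\ge\tbinom{r-2}{j-1}\,x\Bigr\}
\quad\text{if } j\le r-k,
\]
and it is the quadrant $\{(x,y)\mid x,y\ge 0\}$ if $j>r-k$.
\end{thmD}

For three or more Whitney numbers we do not have the complete list of inequalities.
A candidate is proposed at the end of Section 7. We do have the list for a wider class
of posets. Call a finite poset with least element $\hat0$ \emph{pure locally
geometric of rank $r$} if $[\hat0,x]$ is a geometric lattice of rank $r$ for every
maximal element $x$. The intersection posets of essential affine and toric
arrangements are examples.

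\begin{thmE}
Theorem B holds for all pure locally geometric posets of rank $r$. The closed convex
cone spanned by their vectors $(W_0,\dots,W_r)$ is generated by the vectors
$v^{s,a}$, $0\le s\le a\le r-s$, where
\[
v^{s,a}_i=\binom{r-2s}{i-s}\ \text{ for } i\ge a,\qquad v^{s,a}_i=0\ \text{ for } i<a.
\]
\end{thmE}

The starting point is the idea of Bj\"orner and Ekedahl \cite{BE}. The cohomology of
a Schubert variety is a submodule of its intersection cohomology, and so inherits the
injectivity in the hard Lefschetz theorem. This idea was carried over to matroids in
\cite{HW,BHMPW}. There the Lefschetz operator is a sum of commuting operators of
square zero, and the submodule is stable under each summand. We show that such a
submodule inherits much more than injectivity. It has the Hilbert function of a
disjoint union of upper sets in Boolean lattices, all centred at rank $r/2$.

This is proved by linear algebra in Sections 2 and 3. Theorems A and B are deduced
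in Section 4, and Sections 5, 6 and 7 treat Theorems C, D and E in turn. Section 8
contains a computation in the augmented Chow ring that is used only for Theorem C.

\section{The kernel and the image}

Let $E$ be a finite set and $r$ an integer. A \emph{Lefschetz system of degree $r$ on
$E$} consists of the following data:
\begin{itemize}
\item a finite dimensional graded $\Q$-vector space $V=\bigoplus_{i=0}^rV^i$;
\item a nondegenerate symmetric bilinear form $\langle\ ,\ \rangle$ on $V$, such that
$V^i\perp V^{i'}$ unless $i+i'=r$;
\item commuting self-adjoint operators $y_e$, $e\in E$, of degree one, with $y_e^2=0$.
\end{itemize}
For every $\ell=\sum_ec_ey_e$ with positive rational coefficients and every
$0\le k\le r/2$, we require:
\begin{itemize}
\item[(HL)] $\ell^{r-2k}\colon V^k\to V^{r-k}$ is bijective;
\item[(HR)] $(-1)^k\langle u,\ell^{r-2k}u\rangle>0$ for all nonzero $u\in V^k$ with
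$\ell^{r-2k+1}u=0$.
\end{itemize}
An element $u\in V^k$ with $\ell^{r-2k+1}u=0$ is called \emph{primitive}. A graded
subspace of $V$ is \emph{stable} if every $y_e$ maps it into itself.

Fix $a\in E$ and put $y=y_a$. We have $\im y\subseteq\ker y$ and
$(\ker y)^\perp=\im y$. Consider
\[
U:=V/\ker y,\qquad K:=\ker y/\im y.
\]
The formula $\langle u,yv\rangle$ defines a nondegenerate symmetric form on $U$, which
pairs $U^i$ with $U^{r-1-i}$. The form of $V$ induces a nondegenerate form on $K$.
All the operators $y_e$ act on $U$ and $K$, and $y$ acts as zero.

\begin{theorem}\label{descent}
The spaces $U$ and $K$ are Lefschetz systems on $E\setminus\{a\}$, of degrees $r-1$
and $r$ respectively.
\end{theorem}

\begin{proof}
Every positive combination of the $y_e$, $e\ne a$, acts on $U$ and $K$ in the same way
as some positive combination $\ell$ of all the $y_e$. Fix such an $\ell$. Throughout
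the proof $m=r-2k$. Because the forms are nondegenerate, (HL) needs only injectivity.

\emph{(HL) for $U$.} Let $k\le(r-1)/2$, and let $u\in V^k$ satisfy
$\ell^{m-1}yu=0$. We must show that $yu=0$. This is clear if $m=1$. If $m\ge2$, then
$yu$ is a primitive element of $V^{k+1}$, and
\[
\langle yu,\ell^{m-2}yu\rangle=\langle u,\ell^{m-2}y^2u\rangle=0.
\]
So $yu=0$, by (HR) for $V$.

Applying what has just been proved in degree $k-1$, we get
\begin{equation}\label{eq:image}
yV^{r-k}=\ell^{m+1}yV^{k-1}\qquad(0\le k\le r/2).
\end{equation}
For $k=0$ both sides are zero.

\emph{(HR) and (HL) for $K$.} Let $k\le r/2$, and let $u\in V^k\cap\ker y$ represent a
nonzero primitive class of $K$. Then $\ell^{m+1}u\in yV^{r-k}$. By \eqref{eq:image}
we can change $u$ by an element of $\im y$ so that $\ell^{m+1}u=0$. Now (HR) for $V$
gives $(-1)^k\langle u,\ell^mu\rangle>0$, which is (HR) for $K$. A class in $K^k$ that
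is killed by $\ell^m$ is primitive and makes this expression vanish. Hence (HL)
follows as well.

\emph{(HR) for $U$.} Let $k\le(r-1)/2$, and let $u\in V^k$ represent a primitive class
of $U$. This means that $\ell^myu=0$. In particular $\ell^{m+1}u$ lies in
$V^{r-k+1}\cap\ker y$. By (HL) for $K$ in degree $k-1$ and by \eqref{eq:image}, we can
write
\[
\ell^{m+1}u=\ell^{m+2}v+\ell^{m+1}yw,\qquad v\in V^{k-1}\cap\ker y,\quad w\in V^{k-1}.
\]
Replace $u$ by $u-\ell v-yw$. Its class in $U$ does not change, and now
$\ell^{m+1}u=0$. For every rational $c\ge0$ we have
\[
(\ell+cy)^{m+1}u=\ell^{m+1}u+(m+1)c\,\ell^myu=0.
\]
So (HR) for $V$, applied to the positive combination $\ell+cy$, shows that
\[
0\le(-1)^k\langle u,(\ell+cy)^mu\rangle
=(-1)^k\langle u,\ell^mu\rangle+mc\,(-1)^k\langle u,\ell^{m-1}yu\rangle .
\]
Letting $c\to\infty$, we see that the form $(-1)^k\langle u,\ell^{m-1}yu'\rangle$ is
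positive semidefinite on the primitive part of $U^k$. By (HL) for $U$, this form is
nondegenerate on $U^k$, and $U^k$ is the orthogonal direct sum of its primitive part
and $\ell U^{k-1}$. The form is therefore nondegenerate on the primitive part, and
hence positive definite there.
\end{proof}

\begin{remark}
For nilpotent operators of any order, results of this kind are known from the theory
of degenerations of Hodge structures \cite{CKS,KK}. An algebraic treatment is given in
\cite{AHL}. The hypothesis $y^2=0$ is what makes the short proof above possible.
\end{remark}

\section{The Boolean blocks}

Keep $y$, $U$ and $K$ as in Section 2. To a graded subspace $N\subseteq V$ we attach
three graded subspaces:
\begin{itemize}
\item $N_0\subseteq U$, the image of $N$;
\item $N_1\subseteq U$, the set of classes of those $u\in V$ for which $yu\in N$;
\item $N_K\subseteq K$, the image of $N\cap\ker y$.
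\end{itemize}
Since $y$ induces an isomorphism $U\to\im y$ of degree one, the filtration
$N\cap\im y\subseteq N\cap\ker y\subseteq N$ gives
\begin{equation}\label{eq:three}
\dim N^k=\dim N_0^k+\dim N_1^{k-1}+\dim N_K^k .
\end{equation}
All three subspaces increase with $N$. If $N$ is stable, then they are stable, and
$N_0\subseteq N_1$.

An \emph{upper set} in the power set $2^S$ is a family that is closed under passing to
supersets within $S$.

\begin{theorem}\label{blocks}
Let $V$ be a Lefschetz system of degree $r$ on $E$. There exist a finite index set
$I$, integers $s_i\ge0$ and subsets $S_i\subseteq E$ with $|S_i|=r-2s_i$ for $i\in I$,
and families $\cA_i(N)\subseteq2^{S_i}$ for all graded subspaces $N\subseteq V$, such
that:
\begin{itemize}
\item[(1)] $\dim N^k=\sum_{i\in I}\bigl|\{A\in\cA_i(N)\mid |A|=k-s_i\}\bigr|$ for all $k$;
\item[(2)] $\cA_i(V)=2^{S_i}$, and $N\subseteq N'$ implies $\cA_i(N)\subseteq\cA_i(N')$;
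\item[(3)] if $N$ is stable, then every $\cA_i(N)$ is an upper set.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $|E|$. If $E=\emptyset$, then $\ell=0$, and (HL) shows that $V$ is
concentrated in degree $r/2$. Take $I=\{1,\dots,\dim V\}$, $S_i=\emptyset$ and
$s_i=r/2$. Let $\cA_i(N)$ be $\{\emptyset\}$ if $i\le\dim N$, and empty otherwise.

If $E\ne\emptyset$, choose $a\in E$. By Theorem \ref{descent} the induction hypothesis
applies to $K$ and $U$. We mark the resulting data with these letters, and let $I$ be
the disjoint union of $I^K$ and $I^U$. For $i\in I^K$ put
\[
S_i=S_i^K,\qquad s_i=s_i^K,\qquad \cA_i(N)=\cA_i^K(N_K).
\]
For $i\in I^U$ put $S_i=S_i^U\cup\{a\}$, $s_i=s_i^U$, and
\[
\cA_i(N)=\cA_i^U(N_0)\;\cup\;\bigl\{A\cup\{a\}\mid A\in\cA_i^U(N_1)\bigr\}.
\]
In both cases $|S_i|=r-2s_i$. Property (1) follows from \eqref{eq:three}. Property (2)
holds because $V_0=V_1=U$ and $V_K=K$, and because the three subspaces increase with
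$N$. If $N$ is stable, then $\cA_i^K(N_K)$, $\cA_i^U(N_0)$ and $\cA_i^U(N_1)$ are upper
sets, and $\cA_i^U(N_0)\subseteq\cA_i^U(N_1)$. This gives (3).
\end{proof}

We call the lattices $2^{S_i}$ the \emph{blocks} of $V$, and $s_i$ the \emph{shift} of
the $i$-th block. Let $\gamma_s$ be the number of blocks of shift $s$. Then
\begin{equation}\label{eq:gamma}
\sum_k\dim V^k\,t^k=\sum_s\gamma_s\,t^s(1+t)^{r-2s},
\end{equation}
and in particular $\gamma_0=\dim V^0$.

Recall that an upper set in $2^S$ contains a proportion of the $b$-element subsets
that is nondecreasing in $b$, for $0\le b\le|S|$. This follows by counting the
inclusions between two consecutive levels.

\begin{theorem}\label{growth}
Let $N$ be a stable subspace of a Lefschetz system of degree $r$, and let
$0\le s\le k\le j\le r-k$. Then
\[
\frac{\dim N^k-\sum_{p<s}\gamma_p\binom{r-2p}{k-p}}{\binom{r-2s}{k-s}}
\;\le\;
\frac{\dim N^j-\sum_{p<s}\gamma_p\binom{r-2p}{j-p}}{\binom{r-2s}{j-s}} .
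\]
\end{theorem}

\begin{proof}
For $0\le p\le k$ put $\rho_p=\binom{r-2p}{j-p}\big/\binom{r-2p}{k-p}$. Since
$k\le j\le r-k$, we have for $p<k$ that
\[
\frac{\rho_{p+1}}{\rho_p}=\frac{(j-p)(r-j-p)}{(k-p)(r-k-p)}\ge1 .
\]
Consider one block, of shift $p$. Let $n_k$ and $n_j$ be its contributions to
$\dim N^k$ and $\dim N^j$ in Theorem \ref{blocks}(1), and put $b_k=\binom{r-2p}{k-p}$
and $b_j=\binom{r-2p}{j-p}$. If $p\le k$, then $n_k/b_k\le n_j/b_j\le1$, by Theorem
\ref{blocks}(3). There are three cases.

If $p>k$, then $n_k=0$, so $n_j\ge\rho_sn_k$.

If $s\le p\le k$, then $n_j\ge\rho_pn_k\ge\rho_sn_k$.

If $p<s$, then $b_j-n_j\le\rho_p(b_k-n_k)\le\rho_s(b_k-n_k)$. Equivalently,
$n_j-b_j\ge\rho_s(n_k-b_k)$.

Summing over all blocks gives the result.
\end{proof}

\section{Proofs of Theorems A and B}

Let $L$ be a geometric lattice of rank $r$, and let $E=L_1$. The \emph{graded M\"obius
algebra} $\HH(L)$ has a basis $\{y_F\}_{F\in L}$ over $\Q$, with $y_F$ of degree
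$\rk F$. The product $y_Fy_G$ equals $y_{F\vee G}$ if $\rk(F\vee G)=\rk F+\rk G$, and
is zero otherwise. In particular $y_e^2=0$ for $e\in E$.

The Kazhdan--Lusztig polynomial $P_F(t)$ has constant term $1$, and it has degree less
than $(r-\rk F)/2$ if $F\ne\hat1$. The \emph{$Z$-polynomial} \cite{PXY} is
\[
Z_L(t)=\sum_{F\in L}t^{\rk F}P_F(t).
\]
We shall use the following results of Braden, Huh, Matherne, Proudfoot and Wang
\cite[Theorems 1.2, 1.6 and 1.9]{BHMPW}. They concern the intersection cohomology
$\IH(L)$. This is a graded $\HH(L)$-submodule of the augmented Chow ring $\CH(L)$, and
it contains $\HH(L)$.

\begin{theorem}[\cite{BHMPW}]\label{hodge}
The pairing $\langle u,v\rangle=\deg(uv)$ is nondegenerate on $\IH(L)$, and (HL) and
(HR) hold for every positive combination of the $y_e$, $e\in E$. Thus $\IH(L)$ is a
Lefschetz system of degree $r$ on $E$. Its Hilbert series is $Z_L(t)$. All
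coefficients of the polynomials $P_F(t)$ are nonnegative.
\end{theorem}

\begin{proof}[Proof of Theorem A]
The subspace $N=\HH(L)$ of $\IH(L)$ is stable, and $\dim N^i=W_i$. We have
$\gamma_0=\dim\IH^0(L)=1$. Apply Theorem \ref{growth} with $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $N$ be spanned by the $y_G$ such that $G\ge F$ for some $F\in X$. This subspace is
stable, with $\dim N^k=|X|$ and $\dim N^j=|\nabla_jX|$. Apply Theorem \ref{growth} with
$s=0$.
\end{proof}

\begin{remark}
(i) Equation \eqref{eq:gamma} recovers the $\gamma$-positivity of $Z_L(t)$. That result
is due to Ferroni, Matherne, Stevens and Vecchi \cite{FMSV}, who derived it from the
deletion formula of Braden and Vysogorets \cite{BV}. What we need beyond it is that
the blocks are compatible with every stable subspace.

(ii) Larger values of $s$ give further inequalities. For $r\ge2$ the coefficient of
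$t^{r-1}$ in $Z_L(t)$ is $W_{r-1}$, so $\gamma_1=W_{r-1}-r$. Hence, for
$2\le k\le j\le r-k$, the quantity
\[
\frac{W_i-\binom ri-(W_{r-1}-r)\binom{r-2}{i-1}}{\binom{r-4}{i-2}}
\]
is at least as large for $i=j$ as for $i=k$.
\end{remark}

\section{Proof of Theorem C}

We first show that the slack in Theorem A controls the slack in the contractions
of $L$.

\begin{proposition}\label{contraction}
Let $a$ be an atom of $L$, and let $L'=[a,\hat1]$. Define numbers $n_i$ by
\[
W_i(L)=W_i(L')+W_{i-1}(L')+n_i .
\]
Then $n_k\big/\binom{r-2}{k-1}\le n_j\big/\binom{r-2}{j-1}$ whenever $1\le k\le j\le r-k$.
\end{proposition}

\begin{proof}
Take $V=\IH(L)$, $N=\HH(L)$ and $y=y_a$ in \eqref{eq:three}. Multiplication by $y$
identifies $N_0$ with $yN$, which is spanned by the $y_G$ with $G\ge a$. Hence
$\dim N_0^i=W_i(L')$. Similarly $N_1$ is identified with $N\cap yV$. By Lemma
\ref{strict} below we have $N\cap yV=yN$, so $N_1=N_0$. It follows that
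$n_i=\dim N_K^i$.

Now $N_K$ is a stable subspace of the Lefschetz system $K$ of degree $r$. Moreover
$K^0=0$, because $V^0$ is spanned by $1$ and $y\cdot1\ne0$. Apply Theorem \ref{growth}
to $N_K\subseteq K$, with $s=1$ and $\gamma_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem C(a)]
For $1\le i\le r-1$ put $\epsilon_i=\bigl(W_i-\binom ri\bigr)\big/\binom{r-2}{i-1}$. A
modular geometric lattice of rank $3$ has the same number $m$ of points and lines. Its
product with $B_{r-3}$ has rank generating function
$(1+t)^r+(m-3)\,t(1+t)^{r-2}$, so all the $\epsilon_i$ are equal.

Conversely, suppose that $\epsilon_k=\epsilon_j$, where $k<j<r-k$. Theorem A gives
$\epsilon_k\le\epsilon_{k+1}\le\epsilon_j$. Thus
\[
\epsilon_k=\epsilon_{k+1}\qquad\text{and}\qquad r\ge2k+2 .
\]
We prove by induction on $k$ that these two conditions force $L$ to be of the stated
form. For $k=1$ they say that $r\ge 4$ and $W_2=\binom r2+(W_1-r)(r-2)$. The conclusion
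is then the equality case of the theorem of Dowling and Wilson \cite{DW1}.

Let $k\ge2$, so that $r\ge6$. Let $a$ be any atom, and let $\epsilon_i'$ be the
corresponding numbers for $L'=[a,\hat1]$, which has rank $r-1$. For $i=k,k+1$, the
definition of $n_i$ can be rewritten as
\[
\epsilon_i=\frac{(r-1-i)\,\epsilon_i'+(i-1)\,\epsilon_{i-1}'}{r-2}
+\frac{n_i}{\binom{r-2}{i-1}} .
\]
Proposition \ref{contraction} therefore gives
\[
0=(r-2)(\epsilon_{k+1}-\epsilon_k)\ge
(r-2-k)(\epsilon_{k+1}'-\epsilon_k')+(k-1)(\epsilon_k'-\epsilon_{k-1}').
\]
Since $2k+1\le r-1$, both differences on the right are nonnegative by Theorem A. Hence
$\epsilon_{k-1}'=\epsilon_k'$. By induction, $L'$ is the product of a Boolean lattice
and a modular lattice of rank $3$.

Let $M$ be the simple matroid of $L$, and call a set \emph{cyclic} if it is a union of
circuits. We have shown that, for every $a$, the cyclic sets of any simple restriction
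of $M/a$ have rank at most $3$. We claim that the same is true of $M$.

A cyclic set $Y$ of $M$ cannot have rank between $4$ and $r-1$. Indeed, if $a$ lies
outside the closure of $Y$, then $M|Y$ is a restriction of $M/a$. Nor is there a
circuit of rank $r$, since contracting one of its elements would leave a circuit of
rank $r-1\ge4$. So all circuits have rank at most $3$.

Suppose that the union of all circuits has rank greater than $3$. Adding circuits one
at a time, we find a cyclic set $Y$ of rank at most $3$ and a circuit $C$ such that
$Y\cup C$ has rank greater than $3$, and hence rank $r$. This forces $r=6$ and
$M|(Y\cup C)=M|Y\oplus M|C$, with both summands of rank $3$. For $a\in C$, the
restriction of $M/a$ to $Y\cup(C\setminus\{a\})$ is then simple, cyclic and of rank
$5$. This contradiction proves the claim.

It follows that $L=L_0\times B_{r-3}$ for some geometric lattice $L_0$ of rank $3$.
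Taking for $a$ an atom of the Boolean factor, we see that $L_0\times B_{r-4}$ is
modular. Hence so is $L_0$.
\end{proof}

\begin{proof}[Proof of Theorem C(b)]
Let $z_i$ be the coefficient of $t^i$ in $Z_L(t)$. By Theorem \ref{hodge} we have
$z_i=z_{r-i}$, and
\[
q_i:=z_i-W_i=\sum_{\rk F<i}[t^{i-\rk F}]\,P_F(t)
\]
is a sum of nonnegative terms. So we have to prove that $W_k=W_{r-k}$ if and only if
$q_k=0$. If $q_k=0$, then $W_k=z_{r-k}\ge W_{r-k}\ge W_k$, as required.

For the converse we use induction on $r$. For a geometric lattice $\Lambda$ of rank
$\rho$ and $0\le\kappa\le\rho/2$, put
\[
\tau_\kappa(\Lambda)=W_{\rho-\kappa}(\Lambda)-W_\kappa(\Lambda)\ge0 .
\]
Let $\Lambda'$ be the interval above an atom of $\Lambda$. Proposition
\ref{contraction}, with the ranks $\kappa$ and $\rho-\kappa$, shows that
\begin{equation}\label{eq:tau}
\tau_\kappa(\Lambda)\ge\tau_{\kappa-1}(\Lambda')+\tau_\kappa(\Lambda')
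\qquad(1\le\kappa<\rho/2).
\end{equation}

Assume that $\tau_k(L)=0$. Then $q_k=q_{r-k}$, so it is enough to show that
$q_{r-k}=0$. An element $F$ of corank $c>k$ contributes $[t^{c-k}]\,P_F(t)$ to
$q_{r-k}$. By the degree bound we need only consider $k<c<2k$.

Choose a saturated chain from $\hat0$ to $F$. It has $r-c=(2k-c)+(r-2k)$ steps, and we
apply \eqref{eq:tau} at each of them. In the first $2k-c$ steps we keep the term
$\tau_{\kappa-1}$, and in the remaining $r-2k$ steps we keep the term $\tau_\kappa$.
The index $\kappa$ never drops below $c-k\ge1$. The difference $\rho-2\kappa$ first
rises from $r-2k$ to $r-c$ and then falls to $2k-c$, so it stays positive. Thus every
step is legitimate, and we arrive at
\[
\tau_{c-k}([F,\hat1])=0,\qquad 1\le c-k<c/2 .
\]
By induction, the number $q_{c-k}$ of the lattice $[F,\hat1]$ is zero. One of its
terms is $[t^{c-k}]\,P_F(t)$, which therefore vanishes.
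\end{proof}

\begin{remark}
By \eqref{eq:tau}, the equality $W_k=W_{r-k}$ implies that $\tau_1([F,\hat1])=0$ for
all $F$ of rank $k-1$. All these intervals are then modular, by Greene's theorem
\cite{Gr}. For $k\ge2$ the lattice $L$ itself need not be modular. For example,
deleting one point from a finite projective space does not change the number of flats
in any rank greater than $1$.
\end{remark}

\section{Proof of Theorem D}

The joins of the subsets of a basis show that $W_i\ge\binom ri$ for all $i$. Together
with Theorem A, this proves that the convex hull lies in the stated cone. The apex
$(0,0)$ is attained by $B_r$. Suppose that a closed convex set contains the origin and
an unbounded sequence of points whose directions converge. Then it contains the ray in
the limiting direction. So it remains to find such a sequence for each boundary ray.

Let $U_{b,n}$ be the lattice of flats of the uniform matroid of rank $b$ on $n$
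elements. It has $W_i=\binom ni$ for $i<b$. As $n\to\infty$, the lattices $U_{r,n}$
give the vertical ray. If $j\le r-k$, the lattices $S(r,n)$ lie on the other ray.

Now let $j>r-k$. We need lattices with $W_j/W_k\to0$. For $0\le s\le r/2$, the lattice
\[
T(s,n):=(U_{2,n})^s\times B_{r-2s}
\]
has rank generating function
\begin{equation}\label{eq:lines}
(1+nt+t^2)^s(1+t)^{r-2s}=n^s\,t^s(1+t)^{r-2s}+O(n^{s-1}).
\end{equation}
If $k\le r/2$, then $T(k,n)$ has $W_k\sim n^k$ and $W_j=O(n^{k-1})$. If $k>r/2$, we use
\begin{equation}\label{eq:high}
(U_{2,n})^{r-k-1}\times U_{2k-r+2,\,n}
\end{equation}
instead. This lattice has rank $r$. The number $W_k$ is of order $n^k$, and all its
other Whitney numbers are $O(n^{k-1})$. \qed

\section{Proof of Theorem E}

Let $P$ be a pure locally geometric poset of rank $r$, and let $E$ be its set of atoms.
Form the orthogonal direct sum
\[
V=\bigoplus_{x\text{ maximal}}\IH([\hat0,x]).
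\]
For $e\in E$, let $y_e$ act on the summand of $x$ in the usual way if $e\le x$, and as
zero otherwise. By Theorem \ref{hodge}, $V$ is a Lefschetz system of degree $r$ on $E$.

For $z\in P$, let $\iota(z)\in V$ have component $y_z$ at each $x\ge z$, and component
zero elsewhere. These vectors are linearly independent, since every $z$ lies below
some maximal element. We have $y_e\,\iota(z)=0$ if $e\le z$. If $e\not\le z$, then
\[
y_e\,\iota(z)=\sum_w\iota(w),
\]
where $w$ runs over the elements that cover $z$ and lie above $e$. Indeed, a maximal
element $x$ lies above exactly one such $w$ if it lies above both $z$ and $e$, and
above none otherwise.

Consequently the image under $\iota$ of any upper set of $P$ spans a stable subspace.
Theorem B for $P$ now follows from Theorem \ref{growth} with $s=0$, as in Section 4.

Next apply Theorem \ref{blocks} to the span of $\iota(P)$. A block of shift $s$
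contributes $\delta_i\binom{r-2s}{i-s}$ to $W_i$, where
$0\le\delta_s\le\delta_{s+1}\le\dots\le\delta_{r-s}$. With $\delta_{s-1}=0$, its total
contribution is
\[
\sum_{a=s}^{r-s}(\delta_a-\delta_{a-1})\,v^{s,a}.
\]
Hence $(W_0,\dots,W_r)$ lies in the cone generated by the $v^{s,a}$.

Conversely, $v^{0,0}$ is the vector of $B_r$. For $a\ge1$, take $m$ copies of $T(s,n)$
and identify corresponding elements of rank less than $a$. The result is pure locally
geometric of rank $r$. Divide its vector by $mn^s$, and let first $m$ and then $n$
tend to infinity. By \eqref{eq:lines} the limit is $v^{s,a}$. \qed

\medskip

Geometric lattices satisfy more inequalities than these posets do, as Theorem A shows.
Their complete list remains to be found. For a geometric lattice, define numbers $g_s$
by
\[
W_k=\sum_{s\le k}g_s\binom{r-2s}{k-s}\qquad(0\le k\le r/2).
\]
Then $g_1=W_1-r\ge0$, and $g_2\ge0$ is the case $(k,j)=(1,2)$ of Theorem A. Is
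$g_s\ge0$ for all $s\le r/2$? If so, the lattices $T(s,n)$ and \eqref{eq:high} would
show that these inequalities and $W_k\le W_{r-k}$ imply all others.

\section{Appendix: Multiples of an atom}

Here we supply the fact used in Proposition \ref{contraction}. The augmented Chow ring
$\CH(L)$ of \cite{BHMPW2} is generated by elements $y_e$, $e\in E$, and $x_G$,
$G\in L\setminus\{\hat1\}$, all of degree one. The relations are
\[
y_e=\sum_{G\not\ge e}x_G,\qquad
y_ex_G=0\ \text{ if } e\not\le G,\qquad
x_Gx_{G'}=0\ \text{ if $G$ and $G'$ are incomparable.}
\]
The inclusion $\HH(L)\subseteq\CH(L)$ sends $y_F$ to $\prod_{e\in J}y_e$, where $J$ is
any basis of $F$. The degree map takes the value $1$ on
$x_{G_0}x_{G_1}\cdots x_{G_{r-1}}$ for every chain $G_0<\dots<G_{r-1}$ with
$\rk G_i=i$.

\begin{lemma}\label{strict}
For every atom $a$ we have $\HH(L)\cap y_a\IH(L)=y_a\HH(L)$.
\end{lemma}

\begin{proof}
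Let $u=\sum_{F\in L_k}c_Fy_F$ lie in $y_a\IH(L)$. We must show that $c_F=0$ whenever
$a\not\le F$. Fix such an $F$. Choose a saturated chain $F=G_k<\dots<G_{r-1}<\hat1$,
and put $\xi=x_{G_k}\cdots x_{G_{r-1}}$.

We have $y_e\xi=0$ for all $e\not\le F$. Therefore $u\xi=0$, and $y_{F'}\xi=0$ for all
$F'\in L_k$ other than $F$. So $c_Fy_F\xi=0$, and it suffices to check that
$\deg(y_F\xi)=1$.

This holds by definition if $k=0$. Otherwise, let $J$ be a basis of $F$, pick $e\in J$,
and let $G_{k-1}$ be the join of $J\setminus\{e\}$. Substitute
$y_e=\sum_{G\not\ge e}x_G$ in $y_F\xi=y_{G_{k-1}}y_e\xi$. A term can be nonzero only if
$G$ lies above $G_{k-1}$ and is comparable with $F$. As $e\not\le G$, this forces
$G=G_{k-1}$. Thus
\[
y_F\xi=y_{G_{k-1}}\,x_{G_{k-1}}x_{G_k}\cdots x_{G_{r-1}},
\]
and induction on $k$ completes the proof.
\end{proof}

\end{document}
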